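\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\vt}{\,\|\,}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Spectral gaps in Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
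\maketitle

\begin{abstract}
We prove a sharp Poincar\'e inequality on the Bruhat order for the
Schubert coefficients of an arbitrary irreducible correspondence on a flag
variety $G/P$. It yields a Markov chain on the terms of an intersection
number whose spectral gap is at least $4/5$, independently of the group
and of the subvarieties. In particular, every Littlewood--Richardson
coefficient counts a set carrying an explicit chain with this gap.
We also show that the Littlewood--Richardson polynomials, at any
Graham-positive value of the parameters, define measures on diagrams for
which the down-up walk of degree $m$ has gap at least $1/m$. This applies
to the structure constants of quantum immanants. Both results are derived
from the Hodge index theorem.
\end{abstract}

\section{Introduction}

Let $a=(a_i)$, $i\in\mathbb Z$, be a sequence of parameters.
The {\it Littlewood--Richardson polynomials\/} of Molev~\cite{mo} are the
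coefficients in the product of double Schur functions,
\[
s_\la(x\vt a)\,s_\mu(x\vt a)=\sum_\nu c_{\la\mu}^\nu(a)\,s_\nu(x\vt a).
\]
They specialize to the classical coefficients $c^\nu_{\la\mu}$, to the
structure constants of the equivariant cohomology of Grassmannians, and to
those of the quantum immanants. Molev's rule, like the puzzle rule of
Knutson and Tao~\cite{kt}, writes them as sums of terms which are positive
in the sense of Graham~\cite{gr}.

Positive formulas are now known well beyond Grassmannians. For complete
flags of type $A$ they were given by Lam~\cite{la} and by Spink and
Tewari~\cite{st}, and Hodges and Yin~\cite{hy} proved that the structure
constants are $\#\mathrm P$-complete. Such a formula generally has
exponentially many terms. In order to sample or estimate the sum one needs
to know how the terms fit together, and in particular whether they can
fall into two large groups with almost no passage between them.

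The main result of this paper, Theorem~\ref{thm:main}, excludes such
bottlenecks for intersection numbers on every flag variety $X=G/P$.
If $A$ and $A'$ are irreducible subvarieties of complementary dimensions,
then $A\cdot A'$ is a sum of products of their Schubert coefficients.
We bound the variance of any function of the terms of this sum by a
Dirichlet form on the Hasse diagram of the Bruhat order. The weights in
this form are again products of Schubert coefficients, and the constant is
optimal. The theorem is proved, more generally, for any irreducible
correspondence in place of $A\times A'$.

We give two applications in Section~\ref{sec:appl}. A random walk on the
Hasse diagram induces a Markov chain on the terms, and all nontrivial
eigenvalues of this chain lie in $[0,1/5]$. Taking for $X$ a product of
flag varieties, we get such a chain on a set of cardinality
$c^\nu_{\la\mu}$, for every triple of diagrams.

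Section~\ref{sec:lr} deals with the polynomials $c^\nu_{\la\mu}(a)$
themselves. For fixed $\mu$, $\nu$ and weakly decreasing real $a$ they
define measures on the diagrams $\la$. We prove that the associated
down-up walk has a spectral gap of the same size as the one found for the
bases of a matroid by Anari, Liu, Oveis Gharan and Vinzant~\cite{alov}.

These results fall short of the problem which motivates them, a
polynomial-time approximation scheme for all Littlewood--Richardson
coefficients. One step of the chain of Section~\ref{sec:appl} is an
excursion of a random walk. We bound its mean length by an explicit
quantity, but we do not bound that quantity by a polynomial. Nor do we
obtain a new positive rule for the structure constants of $G/P$.

The closest earlier work known to us is the following. B\"urgisser and
Ikenmeyer~\cite{bi} described the coefficients $c^\nu_{\la\mu}$ by flows,
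and Ikenmeyer~\cite{ik} proved that these flows form a connected graph.
Narayanan~\cite{na} gave an approximation scheme for triples lying deep
inside the Littlewood--Richardson cone. The use of a walk through
configurations with two defects is modelled on the work of Jerrum and
Sinclair~\cite{js} on perfect matchings. Quadratic forms with one positive
eigenvalue underlie both \cite{alov} and the Lorentzian polynomials of
Br\"and\'en and Huh~\cite{bh}. The passage from a local to a global
inequality in Section~\ref{sec:lr} adapts an idea of Kaufman and
Oppenheim~\cite{ko}. For the Plancherel measure the down-up walk was
diagonalized by Fulman~\cite{fu}.

Our proof of the main theorem uses the degeneration of the diagonal of $X$
into products of opposite Schubert varieties; see Brion~\cite{br}. We
spread this degeneration over a projective plane by means of a principal
subgroup $\PGL_2$. The degenerate fibres then lie over a conic. The
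self-intersection of the conic is positive, and this turns the Hodge index
theorem into a Poincar\'e inequality.

\section{Poincar\'e inequality}\label{sec:main}

Let $G$ be a complex semisimple group of adjoint type with opposite Borel
subgroups $B$ and $B^-$, and let $U$ and $U^-$ be their unipotent
radicals. Fix a parabolic subgroup $P\supseteq B$ and set $X=G/P$ and
$d=\dim X$. For $w$ in the set $W^P$ of minimal coset representatives,
let $X_w$ and $X^w$ be the closures of the orbits of $wP$ under $B$ and
$B^-$. The first has dimension $\ell(w)$ and the second has codimension
$\ell(w)$.

We write $v\to w$ if $w$ covers $v$ in the Bruhat order on $W^P$. Then
$w=s_\beta v$ for a positive root $\beta$, and we denote the height of
$\beta$ by $h(v,w)$. Define positive integers $c_j$ by expanding the sum
of the positive coroots in the simple coroots,
\[
2\rho^\vee=\sum_j c_j\,\alpha_j^\vee .
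\]
For instance, $c_j=j(N-j)$ for $G=\PGL_N$.

Let $\Gamma\subset X\times X$ be an irreducible closed subvariety of
dimension $d$. Its Schubert coefficients are the nonnegative integers
\[
\ga(u,v)=[\Gamma]\cdot[X_u\times X^v],\qquad \ell(u)=\ell(v).
\]
The diagonal has the class $\sum_u[X_u\times X^u]$, so its intersection
number with $\Gamma$ is
\[
Z=\sum_{u\in W^P}\ga(u,u).
\]
To each cover $v\to w$ attach the number
\begin{equation}\label{edge}
e(v,w)=\sum_{j:\ v\to s_jv}c_j\,\ga(s_jv,w)
+\sum_{j:\ s_jw\to w}c_j\,\ga(v,s_jw),
\end{equation}
where the $s_j$ are the simple reflections.

\begin{thm}\label{thm:main}
For every function $\vp:W^P\to\RR$ we have
\begin{equation}\label{poinc}
4\,\min_{z\in\RR}\ \sum_u\ga(u,u)\,\big(\vp(u)-z\big)^2
\leqslant\sum_{v\to w}\frac{e(v,w)}{h(v,w)}\,\big(\vp(w)-\vp(v)\big)^2 .
\end{equation}
\end{thm}

Two examples show that the constant and the hypothesis are both needed.

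\begin{example}
Let $\Gamma$ be the diagonal of $X=\PP^{N-1}$. Number the Schubert
varieties by their dimensions $0,\dots,N-1$. Then $\ga(j,j)=1$,
$h(j-1,j)=1$ and $e(j-1,j)=2j(N-j)$. For $\vp(j)=j$ both sides of
\eqref{poinc} equal $N(N^2-1)/3$. Hence the constant $4$ cannot be
increased.
\end{example}

\begin{example}
Let $X=\PP^2$ and let $\Gamma$ be the reducible variety
$(\mathrm{pt}\times X)\cup(X\times\mathrm{pt})$. Then
$\ga(0,0)=\ga(2,2)=1$, $\ga(1,1)=0$ and $e(0,1)=e(1,2)=2$. For $\vp(j)=j$
the left hand side of \eqref{poinc} is $8$ and the right hand side is $4$.
Thus the inequality fails for general effective classes.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof consists of three lemmas. The first is the form of the Hodge
index theorem that we need.

\begin{lem}\label{lem:hodge}
Let $S$ be a normal projective surface, possibly disconnected. Let $D_i$
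be finitely many $\mathbb Q$-Cartier divisors on $S$ whose sum $F$
satisfies $F^2>0$. Suppose that their intersection matrix is the same on
all connected components of $S$. If real numbers $\psi_i$ satisfy
$\sum_i(D_i\cdot F)\,\psi_i=0$, then
\[
\sum_i(D_i\cdot F)\,\psi_i^2
\leqslant\sum_{i<j}(D_i\cdot D_j)\,(\psi_i-\psi_j)^2 .
\]
\end{lem}

\begin{proof}
On each component $F$ has positive square and is orthogonal to
$\sum_i\psi_iD_i$. By the Hodge index theorem on a resolution,
$(\sum_i\psi_iD_i)^2\leqslant0$. Since
$D_i^2=D_i\cdot F-\sum_{j\ne i}D_i\cdot D_j$, this square is the left hand
side minus the right hand side.
\end{proof}

The condition on components holds if $S$ is a general fibre of a morphism
from an irreducible variety and the $D_i$ are cut out by divisors on that
variety. Indeed, the monodromy then permutes the components transitively
and preserves the labelling of the divisors.

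Next we describe the degeneration of the diagonal up to codimension two.
Let $Y\subset\CC\times X\times X$ be the closure of the set of points
$(t,x,\rho^\vee(t)\,x)$ with $t\ne0$. Denote by $O_{v,w}$ the orbit of
$(vP,wP)$ under $U\times U^-$.

\begin{lem}\label{lem:local}
The fibre of $Y$ over $t=0$ is the union of the varieties $X_u\times X^u$,
that is, of the orbits $O_{v,w}$ with $v\leqslant w$. The map
$t:Y\to\CC$ is smooth along $O_{u,u}$. If $v\to w$, then near each point
of $O_{v,w}$ the variety $Y$ is analytically the product of $O_{v,w}$ and
the surface
\begin{equation}\label{node}
\xi\eta=t^{\,h(v,w)} .
\end{equation}
The lines $\xi=t=0$ and $\eta=t=0$ correspond to $X_v\times X^v$ and
$X_w\times X^w$, respectively.
\end{lem}

\begin{proof}
Let $g\in U$ and $g^-\in U^-$ act on $X\times X$ over the point $t$ by
\begin{equation}\label{act}
\big(g,\ \rho^\vee(t)\,g\,\rho^\vee(t)^{-1}\big)
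\qquad\text{and}\qquad
\big(\rho^\vee(t)^{-1}g^-\rho^\vee(t),\ g^-\big).
\end{equation}
These actions preserve $Y$. They are regular at $t=0$, where they become
$(g,1)$ and $(1,g^-)$. So the special fibre, which has pure dimension $d$,
is a union of varieties $X_v\times X^w$ with $\ell(v)=\ell(w)$. The
classes of these varieties are linearly independent, and the fibre has the
class of the diagonal. This proves the first claim. By \eqref{act} it is
enough to verify the others at the points $(uP,uP)$ and $(vP,wP)$.

Near $uP$ there are coordinates on which $\rho^\vee$ acts with nonzero
weights. In these coordinates $Y$ is given by one equation
$y_i=t^{k_i}x_i$ or $x_i=t^{k_i}y_i$, with $k_i>0$, for each $i$. This
proves the second claim.

Now let $v\to w=s_\beta v$. The closure $C$ of the orbit of $vP$ under the
root subgroup of $-\beta$ is a smooth rational curve joining $vP$ to $wP$.
It has a coordinate $\zeta$, vanishing at $vP$, which $\rho^\vee(t)$
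multiplies by $t^{-h(v,w)}$. Put $\xi=\zeta(x)$ and $\eta=1/\zeta(y)$ for
$(x,y)\in C\times C$. Then $Y$ contains the surface \eqref{node}.

Choose subgroups $U'\subseteq U$ and $U''\subseteq U^-$ which act simply
transitively on the orbits of $vP$ and $wP$, respectively. The actions
\eqref{act} give a map
\[
U'\times U''\times(\CC\times C\times C)\to\CC\times X\times X .
\]
It is an immersion at the base point, because $C$ is tangent neither to
the $U$-orbit at $vP$ nor to the $U^-$-orbit at $wP$. The image of the
product of $U'\times U''$ and the surface \eqref{node} is therefore an
irreducible germ of dimension $d+1$ contained in $Y$. So it is an analytic
branch of $Y$.

It remains to exclude other branches. The components of the special fibre
through our point are $X_v\times X^v$ and $X_w\times X^w$. Their germs are
irreducible, since Schubert varieties are normal, and the branch just
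constructed contains both of them. Any other branch would also contain one
of these germs. This is impossible because $Y$ is smooth along $O_{v,v}$
and $O_{w,w}$.
\end{proof}

Let $\PGL_2$ act on $X$ through a principal homomorphism to $G$, which
takes $\mathrm{diag}(t,1)$ to $\rho^\vee(t)$ and the two triangular
subgroups into $B$ and $B^-$. Regard $\PGL_2$ as the complement in $\PP^3$
of the quadric $Q\cong\PP^1\times\PP^1$ of singular matrices. Fix a plane
$\Pi$ meeting $Q$ in a smooth conic $D$. Take the closure of the set of
points $(g,x,gx)$ in $\PP^3\times X\times X$, and let $\Yc$ be its part
lying over $\Pi$.

Near a point of $Q$ we can write $g=g_2\,\mathrm{diag}(t,1)\,g_1^{-1}$,
where $g_1,g_2\in\PGL_2$ depend analytically on $g$ and $t$ is a local
equation of $Q$. Hence, locally along $D$, the variety $\Yc$ is the
product of $Y$ and a disc. The part of $\Yc$ over $D$ is thus stratified
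by smooth varieties $\Oc_{v,w}$, which are bundles over $D$ with fibre
$O_{v,w}$. Their dimensions are $d+1-\ell(w)+\ell(v)$.

\begin{lem}\label{lem:count}
If $v\to w$, then the push-forward to $X\times X$ of the class of the
closure of $\Oc_{v,w}$ has intersection number $e(v,w)$ with $\Gamma$.
\end{lem}

\begin{proof}
This closure is the pull-back of the bundle
$(G\times^BX_v)\times(G\times^{B^-}X^w)$ under the map
$D\subset Q\to G/B\times G/B^-$. The conic has bidegree $(1,1)$ in $Q$.
Each factor $\PP^1$ of $Q$ maps to the corresponding flag variety with
degree $\langle\varpi_j,2\rho^\vee\rangle=c_j$ with respect to the $j$-th
fundamental weight. Therefore $D$ is homologous to
\[
\sum_jc_j\,[P_j/B\times\mathrm{pt}]+\sum_jc_j\,[\mathrm{pt}\times P_j^-/B^-],
\]
where $P_j$ and $P^-_j$ are the minimal parabolic subgroups. The map
$P_j\times^BX_v\to X$ is birational onto $X_{s_jv}$ if $v\to s_jv$, and it
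lowers dimension otherwise. Likewise, $P^-_j\times^{B^-}X^w\to X$ is
birational onto $X^{s_jw}$ if $s_jw\to w$, and it lowers dimension
otherwise. This gives \eqref{edge}.
\end{proof}

We may assume that $Z>0$. Take a resolution $\widetilde\Gamma$ of
$\Gamma$, translate its map to $X\times X$ by a general element of
$G\times G$, and form the fibre product
\[
S=\Yc\times_{X\times X}\widetilde\Gamma .
\]
By Kleiman's theorem~\cite{kl}, $\widetilde\Gamma$ is transverse to every
$\Oc_{v,w}$ and to the smooth part of $\Yc$ over $\Pi\setminus D$. So $S$
is a projective surface, and it misses $\Oc_{v,w}$ whenever
$\ell(w)-\ell(v)\geqslant2$. For $v\to w$ it has exactly $e(v,w)$ points
over $\Oc_{v,w}$, by Lemma~\ref{lem:count}. By Lemma~\ref{lem:local} and
the implicit function theorem, $S$ has the form \eqref{node} near each of
these points and is smooth elsewhere. In particular, $S$ is normal and all
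its Weil divisors are $\mathbb Q$-Cartier.

Let $D_u$ be the closure of the part of $S$ over $\Oc_{u,u}$. By
Lemma~\ref{lem:local}, the sum $F=\sum_uD_u$ is the pull-back of the conic
$D$. The map $D_u\to D$ has degree $\ga(u,u)$ and $D^2=4$, so that
\[
D_u\cdot F=4\,\ga(u,u)\qquad\text{and}\qquad F^2=4Z>0 .
\]
Distinct divisors $D_v$ and $D_w$ are disjoint unless one of the indices
covers the other. On the surface \eqref{node} the divisor of $\xi$ is
$h(v,w)$ times the first line, and $\xi$ has a simple zero on the second
line. Hence
\[
D_v\cdot D_w=e(v,w)/h(v,w)\qquad\text{for}\quad v\to w .
\]

Finally, the total space of the family of surfaces $S$ over $G\times G$ is
a bundle over $\Yc\times\widetilde\Gamma$ with fibre $P\times P$. It is
therefore irreducible and Lemma~\ref{lem:hodge} applies. Taking
$\psi_u=\vp(u)-z$, where $z=Z^{-1}\sum_u\ga(u,u)\,\vp(u)$, we obtain
\eqref{poinc}.
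\end{proof}

From now on suppose that $Z>0$ and put $\pi(u)=\ga(u,u)/Z$. Applying the
theorem to an indicator function we get an isoperimetric inequality.

\begin{cor}
For any subset $I\subseteq W^P$, the sum of the numbers $e(v,w)/h(v,w)$
over the covers with exactly one end in $I$ is at least
$4Z\,\pi(I)\,(1-\pi(I))$. \qed
\end{cor}

\section{Applications}\label{sec:appl}

\subsection{A Markov chain with an absolute spectral gap}

Give the edge $v\to w$ of the Hasse diagram the conductance
$e(v,w)/h(v,w)$. For each $u$ with $\ga(u,u)>0$ add a {\it marked\/}
vertex $u^*$, joined only to $u$, by an edge of conductance $\ga(u,u)$.
Consider the random walk which leaves a vertex along an edge chosen with
probability proportional to its conductance. Let $K(u,u')$ be the
probability that the walk started at $u^*$ makes its next visit to a
marked vertex at $u'^*$.

\begin{cor}\label{cor:gap}
The chain $K$ is reversible with respect to $\pi$. Its eigenvalues on the
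functions of mean zero lie in $[0,1/5]$. Consequently,
\[
\|K^k(u,\cdot)-\pi\|_{\mathrm{TV}}\leqslant\tfrac12\,5^{-k}\,\pi(u)^{-1/2}.
\]
If the initial state has the law $\pi$, then the mean number of steps of
the walk in one step of $K$ is at most
\begin{equation}\label{time}
2+\frac2Z\sum_{v\to w}\frac{e(v,w)}{h(v,w)} .
\end{equation}
\end{cor}

\begin{proof}
We are watching a reversible chain on a subset of its states, and the
total conductance at $u^*$ is $\ga(u,u)$. This gives reversibility.

Let $f$ be a function on the marked vertices and let $\vp$ be its harmonic
extension to $W^P$. We take $\vp=0$ on the components without marked
vertices. Then $Kf(u)=\vp(u)$, and Green's formula gives
\[
Z\,\langle f,(1-K)f\rangle_\pi=\sum_u\ga(u,u)\big(f(u)-\vp(u)\big)^2
+\sum_{v\to w}\frac{e(v,w)}{h(v,w)}\big(\vp(w)-\vp(v)\big)^2 .
\]
Now apply \eqref{poinc} and the inequality
$(f-\vp)^2+4(\vp-z)^2\geqslant\frac45(f-z)^2$. We find that
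$\langle f,(1-K)f\rangle_\pi\geqslant\frac45\Var_\pi f$. The harmonic
extension minimizes the energy, so comparison with the extension by zero
gives $\langle f,(1-K)f\rangle_\pi\leqslant\langle f,f\rangle_\pi$. This
locates the eigenvalues.

The estimate in total variation is the standard consequence of such a
bound. The last claim is Kac's formula for the mean return time to a set;
see \cite{lp} for both.
\end{proof}

\subsection{Littlewood--Richardson coefficients}

Let $X$ be any flag variety and write $\si_u=[X^u]$. Take irreducible
subvarieties $\Omega_1,\dots,\Omega_r$ of $X$ and define numbers
$p_i(v,u)$ by
\[
[\Omega_i]\,\si_v=\sum_up_i(v,u)\,\si_u .
\]
Fix $u',u''\in W^P$ such that $\ell(u'')-\ell(u')$ is the sum of the
codimensions of the $\Omega_i$. The power $X^{r+1}$ is again a flag
variety. Let $\Gamma$ consist of the points
$(x_0,\dots,x_r;\,y_0,\dots,y_r)$ of $X^{r+1}\times X^{r+1}$ such that
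\[
x_0\in X^{u'},\qquad x_i=y_{i-1}\in\Omega_i\quad(1\leqslant i\leqslant r),
\qquad y_r\in X_{u''}.
\]
It is isomorphic to
$X^{u'}\times\Omega_1\times\dots\times\Omega_r\times X_{u''}$, so it is
irreducible and has the same dimension as $X^{r+1}$. Its Schubert
coefficients are
\begin{equation}\label{chain}
\ga(u_0,\dots,u_r;\,v_0,\dots,v_r)
=\delta_{u_0,u'}\,\delta_{v_r,u''}\prod_{i=1}^rp_i(v_{i-1},u_i).
\end{equation}
Thus $Z$ is the coefficient of $\si_{u''}$ in
$\si_{u'}[\Omega_1]\cdots[\Omega_r]$, and its terms are indexed by the
sequences $u'=u_0,u_1,\dots,u_r=u''$.

Now let $\la$, $\mu$, $\nu$ be diagrams in the $n\times(N-n)$ rectangle
with $|\la|+|\mu|=|\nu|$. Take for $X$ the variety of flags
$V_1\subset\dots\subset V_n\subset\CC^N$ with $\dim V_k=k$. Let $X^{u'}$
and $X_{u''}$ be the preimages of the Schubert varieties $X^\mu$ and
$X_\nu$ of $\Gr(n,N)$. Let $k_1,\dots,k_r$ be the column lengths of the
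diagram $\la+\delta$, where $\delta=(n-1,\dots,1,0)$. Define $\Omega_i$ by
the condition that $V_{k_i}$ lies in a fixed hyperplane.

If $z_k=c_1((V_k/V_{k-1})^*)$, then $[\Omega_i]=z_1\cdots z_{k_i}$. The
product of these classes is the monomial $z^{\la+\delta}$, whose
push-forward to the Grassmannian is $s_\la(z_1,\dots,z_n)$. Hence
$Z=c^\nu_{\la\mu}$. The numbers $p_i(v,u)$ are equal to $0$ or $1$ and are
given explicitly by the Pieri rule~\cite{so}. Call a sequence
$u'=u_0,\dots,u_r=u''$ a {\it Pieri chain\/} if all the numbers
$p_i(u_{i-1},u_i)$ equal $1$. Corollary~\ref{cor:gap} gives the following.

\begin{cor}
Suppose that $c^\nu_{\la\mu}>0$. Formulas \eqref{edge} and \eqref{chain}
define a symmetric Markov chain $K$ on the set of the $c^\nu_{\la\mu}$
Pieri chains, and its spectral gap is at least $4/5$. After $k$ steps from
any initial state, its distance in total variation from the uniform
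distribution is at most $\frac12\,5^{-k}(c^\nu_{\la\mu})^{1/2}$. \qed
\end{cor}

\begin{remark}
The corollary holds for all triples, including those on the boundary of
the Littlewood--Richardson cone. It counts steps of $K$. It does not give
a polynomial-time sampler, because we have no polynomial bound for
\eqref{time}.
\end{remark}

\section{The down-up walk for $c^\nu_{\la\mu}(a)$}\label{sec:lr}

Let $a$ be a weakly decreasing sequence of real numbers, so that all
values $c^\nu_{\la\mu}(a)$ are nonnegative~\cite{mo}. The Pieri rule for
double Schur functions reads
\[
s_{(1)}(x\vt a)\,s_\ka(x\vt a)=\sum_\rho p(\ka,\rho)\,s_\rho(x\vt a).
\]
Here $\rho$ runs over the {\it successors\/} of $\ka$. These are the
diagrams obtained from $\ka$ by adding a box, for which $p(\ka,\rho)=1$,
and $\ka$ itself, for which
\[
p(\ka,\ka)=\omega(\ka)=\sum_i(a_{i-\ka_i}-a_i).
\]
The function $\omega$ is nonnegative and does not decrease when a box is
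added.

Fix diagrams $\mu$, $\nu$ and an integer $m\geqslant1$. Consider the
sequences $\varnothing=\la^{(0)},\la^{(1)},\dots,\la^{(m)}$ in which each
diagram is a successor of the previous one, with the weights
\begin{equation}\label{weight}
c^\nu_{\la^{(m)}\mu}(a)\,\prod_{i=1}^mp(\la^{(i-1)},\la^{(i)}).
\end{equation}
Assume that the total weight is positive, and normalize it to $1$. The law
$\pi_m$ of the last diagram is then proportional to
$F_m(\la)\,c^\nu_{\la\mu}(a)$, where $F_m(\la)$ is the coefficient of
$s_\la(x\vt a)$ in $s_{(1)}(x\vt a)^m$.

The {\it down-up walk\/} moves from $\la$ by sampling $\la^{(m-1)}$ given
$\la^{(m)}=\la$, and then sampling $\la^{(m)}$ anew given $\la^{(m-1)}$.
It is reversible with respect to $\pi_m$, and its Dirichlet form is
$\E\Var\big(\vp(\la^{(m)})\mid\la^{(m-1)}\big)$.

\begin{thm}\label{thm:lr}
The spectral gap of the down-up walk is at least $1/m$. That is, for every
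real function $\vp$ on diagrams,
\[
\Var_{\pi_m}\vp\leqslant m\;\E\Var\big(\vp(\la^{(m)})\mid\la^{(m-1)}\big).
\]
\end{thm}

\begin{example}
Let $a=(0)$ and let $\nu/\mu$ consist of $m\geqslant2$ boxes in distinct
rows and columns. Then $\pi_m$ is the Plancherel measure and the gap
equals $2/m$; see \cite{fu}. So the theorem is optimal up to a factor
of $2$.
\end{example}

\begin{example}\label{ex:qi}
For $a_i=-i$ the numbers $c^\nu_{\la\mu}(a)$ are the structure constants
of the quantum immanants~\cite{mo}. In this case $\omega(\ka)=|\ka|$, and
$F_m(\la)$ is the number of standard tableaux of shape $\la$ times the
Stirling number $S(m,|\la|)$. For $\mu=(1)$, $\nu=(2,1)$ and $m=3$, the
diagrams $(2)$, $(1,1)$, $(2,1)$ have probabilities $1/4$, $1/4$, $1/2$.
The eigenvalues of the walk are $1$, $4/15$ and $1/5$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
Let $q_k(\ka)$ be the coefficient of $s_\nu$ in the product
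$s_{(1)}^k\,s_\ka\,s_\mu$ of double Schur functions. Thus
$q_0(\ka)=c^\nu_{\ka\mu}(a)$ and
$q_k(\ka)=\sum_\rho p(\ka,\rho)\,q_{k-1}(\rho)$.

\begin{lem}\label{lem:step}
Let $k\geqslant2$ and let $\psi$ be a function on the successors of $\ka$
such that $\sum_\rho p(\ka,\rho)\,q_{k-1}(\rho)\,\psi(\rho)=0$. Then
\[
\sum_\rho p(\ka,\rho)\,q_{k-1}(\rho)\,\psi(\rho)^2\leqslant
\sum_{\{\rho,\rho'\}}p(\ka,\rho)\,p(\ka,\rho')\,q_{k-2}(\rho\cup\rho')\,
\big(\psi(\rho)-\psi(\rho')\big)^2,
\]
where the second sum is over unordered pairs of distinct successors.
\end{lem}

\begin{proof}
We may assume that $q_k(\ka)>0$. Then $\ka,\mu\subseteq\nu$, and the
number $l=k+|\ka|+|\mu|-|\nu|$ is nonnegative. All coefficients in the
inequality are homogeneous polynomials of degree $l$ in $a$. By scaling
and continuity we may therefore take the $a_i$ to be integers.

We use the geometric model of equivariant positivity from \cite{an}.
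Choose $n$ and $N-n$ large, and put
\[
\Vc=\Oc(d_1)\oplus\dots\oplus\Oc(d_N)\quad\text{on}\quad\PP^l,
\qquad d_j=-a_{n+1-j},
\]
so that $d_1\geqslant\dots\geqslant d_N$. Let $\Vc_j$ be the sum of the
first $j$ summands. Let $\Xc$ be the bundle of $n$-dimensional subspaces
of $\Vc$, with tautological bundle $\mathcal S$. Denote by $\Xc_\nu$ the
Schubert subbundle of relative dimension $|\nu|$ for the flag $(\Vc_j)$,
and by $\Xc^\rho$ the subbundle of codimension $|\rho|$ for the opposite
flag.

Let $t$ be the hyperplane class of $\PP^l$ and put $H=[\Xc^{(1)}]$. Then
$H$ is the first Chern class of $\det\mathcal S^*\otimes\det\Vc_n$, which
is globally generated. By \cite[Corollary~3.1]{mo},
\begin{equation}\label{integ}
\int_{\Xc}[\Xc^\rho]\,[\Xc^\mu]\,[\Xc_\nu]\,H^j\,t^{\,i}=q_j(\rho)
\end{equation}
whenever the integrand has the top degree. On $\Xc^\ka$ the Chevalley
formula expresses $H$ as the sum of $\omega(\ka)\,t$ and the divisors
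$\Xc^\rho$, taken over the successors $\rho\ne\ka$.

Let $\mathcal B$ be the group of automorphisms of $\Vc$ which preserve the
flag $(\Vc_j)$. Since the $d_j$ decrease, $\mathcal B$ maps onto the Borel
subgroup of every fibre. So it acts transitively on the fibres of each
bundle of Schubert cells for this flag. The intersections of such a bundle
with the bundles of opposite cells are transverse and smooth over $\PP^l$.
By generic smoothness, for general $g,g'\in\mathcal B$ the cell bundles of
$\Xc_\nu$, $g\Xc^\mu$ and $g'\Xc^\ka$ therefore meet transversally.

Schubert varieties in a Grassmannian are smooth in codimension
two~\cite{bl}. Hence $\Xc_\nu\cap g\Xc^\mu\cap g'\Xc^\ka$ has pure
dimension $k$. It is smooth, together with each of the three varieties,
outside a subset of dimension at most $k-3$. Cutting it by $k-2$ general
members of $|H|$, we get a smooth projective surface $S$ which avoids that
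subset.

The points lying in the open cell bundle of $\Xc_\nu$ are dense in $S$.
For such a point $x$, the set of $g$ with $x\in g\Xc^\mu$ is a bundle with
connected fibres over an open Richardson variety, so it is irreducible.
The same holds for $g'$, and the conditions on the members of $|H|$ are
linear. Thus $S$ is a general fibre of a family with irreducible total
space, and Lemma~\ref{lem:hodge} applies.

Put $D_\ka=\omega(\ka)\,t$, and put $D_\rho=S\cap g'\Xc^\rho$ for the
other successors. These divisors add up to $H$. The intersection of
$\Xc^\rho$ and $\Xc^{\rho'}$ is reduced~\cite{bk} and equals
$\Xc^{\rho\cup\rho'}$. So \eqref{integ} gives $H^2=q_k(\ka)>0$ and, for
$\rho\ne\rho'$,
\[
D_\rho\cdot H=p(\ka,\rho)\,q_{k-1}(\rho),\qquad
D_\rho\cdot D_{\rho'}=p(\ka,\rho)\,p(\ka,\rho')\,q_{k-2}(\rho\cup\rho').
\]
The claim now follows from Lemma~\ref{lem:hodge}.
\end{proof}

The weights \eqref{weight} make the sequence $\la^{(i)}$ a Markov chain.
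Hence $M_i=\E\big(\vp(\la^{(m)})\mid\la^{(i)}\big)$ is a martingale. Put
$\Delta_i=M_i-M_{i-1}$. Then $\Var_{\pi_m}\vp=\sum_i\E\Delta_i^2$, and
$\E\Delta_m^2$ is the Dirichlet form. It is enough to show that
\begin{equation}\label{mono}
\E\Delta_i^2\leqslant\E\Delta_{i+1}^2,\qquad 1\leqslant i<m .
\end{equation}

Let a bar denote the conditional expectation given $\ka=\la^{(i-1)}$ and
$\tau=\la^{(i+1)}$, and set $V=\E(M_i-\overline M_i)^2$. There are at most
two possibilities for $\la^{(i)}$. There are two exactly when
$\tau=\rho\cup\rho'$ for distinct successors $\rho,\rho'$ of $\ka$, and
they are then $\rho$ and $\rho'$. Their relative weights
\[
y=p(\ka,\rho)\,p(\rho,\tau),\qquad y'=p(\ka,\rho')\,p(\rho',\tau)
\]
are either both $1$, or they are $\omega(\ka)$ and $\omega(\tau)$. Since
$\omega(\ka)\leqslant\omega(\tau)$, in both cases
\[
p(\ka,\rho)\,p(\ka,\rho')=\min(y,y')\leqslant\frac{2\,yy'}{y+y'},
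\]
where the fraction is read as zero if $y=y'=0$. The contribution of the
pair $(\ka,\tau)$ to $V$ is
\[
\frac{F_{i-1}(\ka)\,q_{m-i-1}(\tau)}{q_m(\varnothing)}\cdot
\frac{yy'}{y+y'}\,\big(M_i(\rho)-M_i(\rho')\big)^2 .
\]
Apply Lemma~\ref{lem:step} with $k=m-i+1$ and
$\psi(\rho)=M_i(\rho)-M_{i-1}(\ka)$. Multiplying by
$F_{i-1}(\ka)/q_m(\varnothing)$ and summing over $\ka$, we get
\begin{equation}\label{twoV}
\E\Delta_i^2\leqslant2V .
\end{equation}

The sum $\Delta_i+\Delta_{i+1}$ is a function of $\ka$ and $\tau$, and
martingale differences are orthogonal. Therefore
\[
\E\Delta_i^2=\E\overline\Delta_i^{\,2}+V,\qquad
\E\Delta_{i+1}^2=\E\overline\Delta_{i+1}^{\,2}+V,\qquad
\E\,\overline\Delta_i\overline\Delta_{i+1}=V .
\]
By \eqref{twoV} and the first relation,
$\E\overline\Delta_i^{\,2}\leqslant V$. The third relation and the
Cauchy--Schwarz inequality then give
$\E\overline\Delta_{i+1}^{\,2}\geqslant V$. Hence
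$\E\Delta_{i+1}^2\geqslant2V$, which together with \eqref{twoV} proves
\eqref{mono}.
\end{proof}

\begin{cor}
Suppose that the values of $\vp$ on any two successors of a common diagram
differ by at most $1$. Then $\Var_{\pi_m}\vp\leqslant m/4$, uniformly in
$\mu$, $\nu$ and $a$. \qed
\end{cor}

This applies to the size of $\la$ and, more generally, to the number of
boxes of $\la$ in any fixed region of the plane. By Example~\ref{ex:qi} it
includes the measures defined by the structure constants of the quantum
immanants.

\end{document}
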